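\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{re}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title{Linear and nonlinear stochastic differential equations\\
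with arbitrary functional boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Take a system of stochastic differential equations of any order on $[0,1]$, with additive white noise, a Lipschitz $C^1$ drift and arbitrary continuous linear boundary conditions. We determine exactly when the parts of the solution inside and outside an interval are conditionally independent given the state at its ends. For linear equations we find the smallest splitting $\sigma$-field, and this proves the conditional independence conjectured by Alabert and Ferrante. For scalar autonomous equations we list all the solutions that are Markov fields.
\end{abstract}

\noindent{\bf AMS Classification:} 60H10, 60J25, 60G60, 34B10

\section{Introduction}

The solution of an It\^o equation with an initial condition is built from left to right, and owes its Markov property to this fact. A condition that involves several values of the path usually destroys that property. One then asks whether, for given $0\le a<b\le1$, the state $Y$ of the system satisfies
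\begin{equation}\label{ci}
\sigma\{Y(t),\ t\in[a,b]\}\ \perp\!\!\!\perp\ \sigma\{Y(t),\ t\notin\,]a,b[\,\}
\quad\text{given}\quad\sigma\{Y(a),Y(b)\}.
\end{equation}
If this holds for all pairs $(a,b)$, then $Y$ is called a \emph{Markov field}, or a reciprocal process \cite{jam}. The known answers are of two kinds.

\begin{ex}[Nonlinear drift, conditions at the endpoints]
Nualart and Pardoux studied the scalar equations
\[
\dot X+f(X)=\dot W,\quad h(X(0),X(1))=0,
\qquad\text{and}\qquad
\ddot X+f(X,\dot X)=\dot W,\quad X(0)=c_1,\ X(1)=c_2 .
\]
Under suitable hypotheses, which exclude initial and final conditions, the state is a Markov field only when $f$ is affine \cite{np1,np2}. This dichotomy fails for systems, where there are nonlinear Markovian examples of triangular form \cite{np1,fer}.
\end{ex}

\begin{ex}[Linear drift, finitely many points]
Alabert and Ferrante \cite{af} took a scalar linear equation of order $n$, with $n$ linear conditions on the values of $X$ at finitely many points, and the state $Y=(D^{n-1}X,\dots,X)$. Their main theorem says that \eqref{ci} holds if and only if no condition links a point inside $[a,b]$ with a point outside. For a boundary operator $\Lambda$ with arbitrary support, they conjectured that conditional independence always holds given
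\begin{equation}\label{conj}
\cH=\sigma\{Y(a),Y(b);\ Y(t),\ t\in\supp\Lambda\cap[a,b]\},
\end{equation}
and that $\cH$ cannot in general be made smaller \cite[Remark 4.12]{af}.
\end{ex}

In the linear case, Russek \cite{rus} had characterised the solutions that are Markov processes, and Ocone and Pardoux \cite{op} had given sufficient conditions for systems with two-point conditions. The later result closest to the conjecture that we know of is due to G\"orgens \cite{gor}. He shows that a Gauss--Markov process conditioned on finitely many linear functionals becomes Markovian when the running values of the functionals are added to the state. We know of no earlier criterion for nonlinear equations of general order or dimension.

\medskip
Here we treat the problem
\begin{equation}\label{prob}
D^nX(t)+f(t,Y(t))=\dot W(t),\quad t\in[0,1],\qquad \Lambda X=c,
\end{equation}
where $X$ takes values in $\R^d$, the drift $f$ may be nonlinear, and $\Lambda$ is any continuous linear operator of full rank. The main result (Theorem \ref{main}) says that \eqref{ci} holds if and only if
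\begin{enumerate}\itemsep0pt
\item the boundary conditions can be written so that none of them links the inside with the outside, and
\item the characteristic determinant of the linearised problem is the product of a function of the coefficients inside and a function of the coefficients outside.
\end{enumerate}
Both conditions are deterministic. For a linear equation the second one is automatic, and we obtain the theorem of \cite{af} for all $\Lambda$ and all $d$. In that case we also find the smallest $\sigma$-field that gives conditional independence. It is generated by $Y(a)$, $Y(b)$ and at most $nd$ further real variables, and it is contained in $\cH$ (Theorem \ref{linear}).

For nonlinear equations the second condition can be made explicit (Theorem \ref{explicit}). For instance, if a scalar linear equation is perturbed by a non-affine Lipschitz $C^1$ function of $X(t)$, then \eqref{ci} holds if and only if $\supp\Lambda$ lies in one of the intervals $[0,a]$, $[a,b]$, $[b,1]$. Corollary \ref{fields} describes all scalar autonomous Markov fields, and gives an algebraic criterion for autonomous systems with two-point conditions.

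We only assume almost sure existence and uniqueness, together with a bound on the derivative of $f$. Two examples show that this bound cannot simply be omitted. Multiplicative noise and nonlinear boundary conditions, which appear in \cite{np1,afn}, are not considered.

The link between conditional independence and the factorisation of a Jacobian comes from \cite{np1} and from Alabert, Ferrante and Nualart \cite{afn} (see also \cite{fn}). What we add is a way of deciding when the factorisation occurs. By modifying a path on small sets, we turn the coefficients of the linearised equation into free parameters, and the determinant is an entire function of them.

Section 2 sets up the problem, computes the law of the solution and gives this approximation argument. Section 3 is deterministic and studies the factorisation. The main results are stated and proved in Section 4.

\section{SDE with arbitrary functional boundary conditions}

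\subsection{The problem and its linearisation}

Fix $n,d\ge1$ and put $N=nd$. For a compact interval $J$ let $\cX_J=C^{n-1}(J;\R^d)$, and write $\cX=\cX_{[0,1]}$. The \emph{jet} of $x\in\cX_J$ is the $\R^N$-valued function $jx=(D^{n-1}x,\dots,Dx,x)$. When $J$ is a single point, $\cX_J=\R^N$ is the space of jets at that point. We write $y=(y_1,\dots,y_n)\in(\R^d)^n$, so that $y_n$ stands for the value of $x$.

Let $\Lambda:\cX\to\R^N$ be linear and continuous, and fix a representation
\[
\Lambda x=\int_{[0,1]}dF(t)\,jx(t),
\]
where $dF$ is an $N\times N$ matrix of finite signed measures. For a row vector $\ell$, the functional $\ell\Lambda$ is a distribution on $\R$ of order at most $n-1$. All supports are understood in this sense. Such a distribution vanishes on every $C^{n-1}$ function whose jet vanishes on its support \cite[Theorem 2.3.3]{hor}.

Let $f:[0,1]\times\R^N\to\R^d$, and denote by $\nabla f$ its $d\times N$ Jacobian matrix with respect to $y$. For $J=[s,s']$ and $x\in\cX_J$ set
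\[
T_Jx(t)=D^{n-1}x(t)-D^{n-1}x(s)+\int_s^tf(u,jx(u))\,du,\qquad t\in J.
\]
Let $W$ be the coordinate process on the $d$-dimensional Wiener space $(\Omega,\cF,P)$. A solution of \eqref{prob} for the path $\omega$ is an $x\in\cX$ with $T_{[0,1]}x=\omega$ and $\Lambda x=c$. We assume throughout:
\begin{description}
\item[(H1)] $f$ and $\nabla f$ are continuous, $\Lambda$ is onto, and for almost every $\omega$ there is exactly one solution $X(\omega)$.
\end{description}
The map $X$ is measurable, because it is the inverse of an injective Borel map. We put $Y=jX$, and we complete all $\sigma$-fields with the null sets. The second hypothesis will be mentioned whenever it is used.
\begin{description}
\item[(H2)] Either (a) $\nabla f$ is bounded; or (b) $\supp\Lambda$ has Lebesgue measure zero, and $\nabla f$ is bounded on $[0,1]\times\{|y_n|\le R\}$ for every $R$.
\end{description}
For $n=1$, the bound in (b) holds for every $f$ satisfying (H1).

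Given $p\in L^\infty([0,1];\R^{d\times N})$, let $L_ph=D^nh+p\,jh$. The equation $L_ph=0$ is a first order system $D(jh)+A_p\,jh=0$, where the companion matrix $A_p$ has first block row $p$. Let $\Phi_p$ be its fundamental matrix, with $\Phi_p(0)=\Id$. The \emph{characteristic determinant} is
\[
\Delta(p)=\det\int_{[0,1]}dF(t)\,\Phi_p(t).
\]
The linearisation of \eqref{prob} along $x\in\cX$ has coefficient $p_x(t)=\nabla f(t,jx(t))$. All these coefficients belong to the affine space
\begin{equation}\label{P}
\cP=\{p\in L^\infty:\ p(t)-p_*(t)\in\cN_t\ \text{a.e.}\},
\end{equation}
where $p_*(t)=\nabla f(t,0)$ and $\cN_t$ is the linear span of $\{\nabla f(t,y)-p_*(t):y\in\R^N\}$.

If $f$ is affine in $y$, then $\cP=\{p_*\}$, and (H1) amounts to $\Delta(p_*)\ne0$, which is hypothesis (H0) of \cite{af}. By the contraction principle, (H1) persists under $C^1$ perturbations of such an $f$ with a small Lipschitz constant.

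\begin{lm}\label{cont}
The function $\Delta$ is sequentially weak$^*$ continuous on $L^\infty$, and it is entire on every finite-dimensional affine subspace.
\end{lm}

\begin{proof}
If $p_k\to p$ weakly$^*$, the functions $\Phi_{p_k}$ are uniformly bounded and uniformly Lipschitz. Every uniform limit point solves the integral equation of $\Phi_p$, so $\Phi_{p_k}\to\Phi_p$ uniformly. The second assertion follows from the Picard series.
\end{proof}

It costs nothing to allow more than one inner interval. A \emph{cut} is a subdivision
\[
0=t_0\le t_1<\dots<t_r\le t_{r+1}=1,\qquad r\ge1 .
\]
Put $J_k=[t_k,t_{k+1}]$. Let $I$ be the union of the $J_k$ with $k$ odd, and $O$ the union of those with $k$ even. Write
\[
\Sigma=I\cap O=\{t_1,\dots,t_r\},\qquad I^\circ=I\setminus\Sigma,\qquad O^\circ=O\setminus\Sigma .
\]
Relation \eqref{ci} corresponds to $r=2$ and $(t_1,t_2)=(a,b)$. The ordinary Markov property corresponds to $r=1$. A cut is fixed from now on.

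\subsection{The law of the solution}

We shall describe the law of $X$ by conditioning a Markovian measure on $\Lambda x=c$. Since $c$ is a prescribed value, we need conditional measures on \emph{every} level set. Lemmas \ref{dis} and \ref{area} are elementary versions of the surface measures of Airault and Malliavin \cite{am} and of the area formula on Wiener space \cite{uz}.

For $J=[s,s']$ let $\Omega_J$ be the space of continuous $\R^d$-valued functions on $J$ that vanish at $s$. The map $x\mapsto(jx(s),T_Jx)$ from $\cX_J$ to $\R^N\times\Omega_J$ is $C^1$. It is injective by uniqueness for the Cauchy problem, and its derivative is invertible because the linearised Cauchy problem is well posed. It is therefore a diffeomorphism onto an open set. Let $m_J$ be the pull-back of the product of Lebesgue measure and Wiener measure.

Let $(\cY,m)$ be a finite product of spaces $(\cX_J,m_J)$. Through these diffeomorphisms we also regard $\cY$ as an open subset of $\cB=\R^k\times\Omega'$, where $\Omega'$ is a product of Wiener spaces and $m=du\,P'(d\omega)$. Let $\pi$ be a continuous linear map of $\cY$ onto a Euclidean space $R$. In the coordinates $(u,\omega)$ it is a $C^1$ submersion.

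A \emph{continuous disintegration} of $m$ on an open set $V\subset\cY$ is a family $(\mu^z)_{z\in R}$ of Borel measures on $V$ with the following properties:
\begin{itemize}\itemsep0pt
\item $\mu^z$ is carried by $\pi^{-1}(z)$, and $m|_V=\int\mu^z\,dz$;
\item each point of $V$ has an open neighbourhood $V'$ such that $\sup_z\mu^z(V')<\infty$, and such that $z\mapsto\mu^z(\varphi)$ is continuous for every bounded continuous $\varphi$ vanishing outside $V'$.
\end{itemize}

\begin{lm}\label{dis}
There is exactly one continuous disintegration $(m^z)$ on $\cY$. For every $z$, the support of $m^z$ is the whole of $\pi^{-1}(z)$.
\end{lm}

\begin{proof}
For $\varphi$ as above, $z\mapsto\mu^z(\varphi)$ is a continuous density of the image of $\varphi\,m$ under $\pi$, so it is uniquely determined. These numbers determine $\mu^z$ on $V'$, and countably many sets $V'$ cover $V$. This proves uniqueness on every open set. Local disintegrations thus agree on overlaps, and it is enough to construct one near a given point.

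The measure $m$ has a positive continuous density with respect to a centred Gaussian measure on $\cB$ with full support. The range of the covariance operator of that measure is dense in $\cB$. It therefore contains a subspace $H$ on which the derivative of $\pi$ at the given point is a bijection onto $R$. Let $\cB'$ be the common kernel of the corresponding elements of $\cB^*$. Then $\cB=H\oplus\cB'$, the Gaussian measure is a product, and
\[
m=\rho(v,b)\,dv\,\nu(db),\qquad (v,b)\in H\times\cB',
\]
where $\rho$ is positive and continuous and $\nu$ is a probability with full support.

By the inverse function theorem, $(v,b)\mapsto(\pi(v,b),b)$ maps a neighbourhood $V$ of the point diffeomorphically onto a product $R_0\times B_0$ of open sets. Call its inverse $\xi$. We may assume that $\rho/|\det\partial_v\pi|$ is bounded on $V$. Define
\begin{equation}\label{chart}
\mu^z(\varphi)=\one_{R_0}(z)\int_{B_0}\frac{\varphi\,\rho}{|\det\partial_v\pi|}\big(\xi(z,b)\big)\,\nu(db).
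\end{equation}
A change of variables in $v$, for fixed $b$, gives $m|_V=\int\mu^z\,dz$. The continuity follows by dominated convergence, with $V'=\xi(R_1\times B_0)$ for any open $R_1$ whose closure lies in $R_0$. Finally, \eqref{chart} charges every non-empty relatively open subset of $V\cap\pi^{-1}(z)$.
\end{proof}

\begin{lm}\label{area}
Suppose that $R=\R^k$, and put $\cJ=|\det\partial_u\pi|$. For every $z$ and every Borel function $\varphi\ge0$,
\[
\int_{\Omega'}\ \sum_{u:\ \pi(u,\omega)=z}\varphi(u,\omega)\ P'(d\omega)=\int\varphi\,\cJ\,dm^z .
\]
\end{lm}

\begin{proof}
Near a point where $\cJ>0$ we can use \eqref{chart} with $H=\R^k$, $\rho=1$ and $\nu=P'$. This gives the identity when $\varphi$ vanishes outside the corresponding neighbourhood. By a countable partition, it holds whenever $\varphi$ vanishes on $\{\cJ=0\}$.

It remains to show that, for almost every $\omega$, there is no $u$ with $\pi(u,\omega)=z$ and $\cJ(u,\omega)=0$. We may work in a small open set $V$. As before, write $\omega=v+\omega''$, where $v$ and $\omega''$ are independent, $v$ is a non-degenerate Gaussian vector in a finite-dimensional space $H_1$, and $\partial_{(u,v)}\pi$ is onto at every point of $V$. For fixed $\omega''$, the set
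\[
\{(u,v):\ (u,v+\omega'')\in V,\ \pi(u,v+\omega'')=z\}
\]
is a $C^1$ manifold of dimension $\dim H_1$. The critical points of its projection to $H_1$ are exactly the points where $\cJ=0$. By Sard's theorem the critical values form a Lebesgue null set. The set of exceptional $\omega$ is analytic, hence measurable, and Fubini's theorem shows that it is null.
\end{proof}

Let $(\cX_I,m_I)$ and $(\cX_O,m_O)$ be the products of the spaces $(\cX_{J_k},m_{J_k})$ over odd and even $k$, respectively. Define
\[
\Lambda_Ix=\int_{I^\circ}dF\,jx,\qquad \Lambda_Ox=\int_OdF\,jx,\qquad
\pi_Ix=(jx|_\Sigma,\Lambda_Ix),\qquad \pi_Ox=(jx|_\Sigma,-\Lambda_Ox).
\]
Let $R_I,R_O\subset\R^{rN}\times\R^N$ be the ranges of $\pi_I$ and $\pi_O$, and let $m_I^z$, $m_O^z$ be the measures given by Lemma \ref{dis}. Put $\hat c=(0,c)$. A pair $(x',x'')\in\cX_I\times\cX_O$ comes from a path $x\in\cX$ with $\Lambda x=c$ if and only if $\pi_Ix'-\pi_Ox''=\hat c$. The set of these paths is thus the disjoint union of the fibres
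\[
\cX^z=\pi_I^{-1}(z)\times\pi_O^{-1}(z-\hat c),\qquad z\in\cZ:=R_I\cap(\hat c+R_O).
\]

\begin{pr}\label{law}
For a suitable normalisation of Lebesgue measure on the affine space $\cZ$, and for every Borel function $\varphi\ge0$,
\[
\mathbb E\,\varphi(X)=\int_{\cZ}dz\int_{\cX^z}\varphi(x)\,|\Delta(p_x)|\ (m_I^z\otimes m_O^{z-\hat c})(dx).
\]
In particular, $\Delta$ does not vanish identically on $\cP$.
\end{pr}

\begin{proof}
Let $\Gamma(x',x'')=\pi_Ix'-\pi_Ox''$. This map is onto $\R^{(r+1)N}$, since the jumps at $\Sigma$ can be chosen freely and $\Lambda$ is onto. We claim that the continuous disintegration of $m=m_I\otimes m_O$ along $\Gamma$ is
\begin{equation}\label{glue}
m^\gamma=\int_{R_I\cap(\gamma+R_O)}m_I^z\otimes m_O^{z-\gamma}\,dz .
\end{equation}
A linear change of variables in $R_I\times R_O$ shows that the right-hand side, suitably normalised, integrates to $m$. Multiply two formulas of type \eqref{chart}. For bounded continuous $\varphi$ vanishing outside a small bounded neighbourhood, this shows that
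\[
(z,z')\mapsto(m_I^z\otimes m_O^{z'})(\varphi)
\]
is continuous, is supported in a fixed compact set, and is bounded by a constant times $\sup|\varphi|$. Its integral over $\{z-z'=\gamma\}$ is then bounded and continuous in $\gamma$. So \eqref{glue} follows from the uniqueness in Lemma \ref{dis}.

Now apply Lemma \ref{area} to $\Gamma$ at the level $\hat c$. Here $\omega$ consists of the increments of $W$ on the intervals $J_k$, and $u=(u_0,\dots,u_r)$ consists of the jets at their left ends. By (H1), the left-hand side in that lemma is $\mathbb E\,\varphi(X)$.

To compute $\cJ$ at a path $x$, let $\Phi=\Phi_{p_x}$. Up to signs, the first $r$ components of $\partial_u\Gamma$ are the jumps
\[
u_k-\Phi(t_k)\Phi(t_{k-1})^{-1}u_{k-1},\qquad 1\le k\le r.
\]
Taking these jumps and $u_0$ as new variables has determinant one. When the jumps vanish, the last component is $(\int dF\,\Phi)u_0$. Hence $\cJ=|\Delta(p_x)|$.
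\end{proof}

\subsection{An approximation lemma}

The next lemma shows that fixing the fibre places no real restriction on $p_x$. The construction is a simple instance of the idea behind Alberti's Lusin theorem for gradients \cite{alb}.

\begin{lm}\label{approx}
Assume {\rm(H2)}. Let $z\in\cZ$ and let $y:[0,1]\to\R^N$ be a step function. There are $x_k\in\cX^z$ such that $p_{x_k}\to\nabla f(\cdot,y(\cdot))$ boundedly and in measure.
\end{lm}

\begin{proof}
We have $\cX^z=x+\cX^0$, where $x$ is any element of the fibre and
\[
\cX^0=\{h\in\cX:\ jh|_\Sigma=0,\ \Lambda_Ih=\Lambda_Oh=0\}.
\]
Let $C$ be a closed null set containing $0$, $1$, $\Sigma$ and the jumps of $y$. Given $\eps>0$, choose finitely many disjoint closed intervals $K_i\subset[0,1]\setminus C$, each shorter than $\eps$, with total length greater than $1-\eps$. Let $q_i$ be the polynomial of degree less than $n$ whose jet at the centre of $K_i$ is the value of $y$ there. Then $|jq_i-y|=O(\eps)$ on $K_i$. Take smooth functions $0\le\chi_i\le1$, supported in $K_i$ and equal to $1$ on a subinterval of relative length $1-\eps$. The paths
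\[
x_\eps=x+\sum_i\chi_i\,(q_i-x)
\]
are uniformly bounded, and $jx_\eps\to y$ in measure.

Under (H2)(b), include $\supp\Lambda$ in $C$. Each term $\chi_i(q_i-x)$ is supported in $I^\circ$ or in $O^\circ$ and is annihilated by $\Lambda$, so it lies in $\cX^0$. The functions $p_{x_\eps}$ are uniformly bounded, and the lemma follows.

Under (H2)(a), it suffices to show that $j\cX^0$ is dense in the space $L^0$ of measurable $\R^N$-valued functions, with convergence in measure. The construction above shows that $j\cX$ is dense. Let $S$ be the closure of $j\cX^0$. Since $\cX^0$ has finite codimension in $\cX$, the Hausdorff space $L^0/S$ has a dense finite-dimensional subspace, and so it is finite-dimensional. But $L^0$ has no non-zero continuous linear functional. Indeed, such a functional is bounded on a neighbourhood of $0$, so it vanishes on the subspace of functions supported in any sufficiently short interval, and these subspaces span $L^0$. Hence $S=L^0$.
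\end{proof}

\section{Factorisation of the characteristic determinant}

For $p,q\in\cP$ write $[p,q]=p\one_I+q\one_O$, which again belongs to $\cP$.

\begin{de}
We say that $\Delta$ \emph{factorises} (across the cut) if
\begin{equation}\label{fact}
\Delta([p,q])\,\Delta([q,p])=\Delta(p)\,\Delta(q)\qquad\text{for all }p,q\in\cP .
\end{equation}
\end{de}

Taking $q$ with $\Delta(q)\ne0$, we see that this happens if and only if $\Delta(p)$ is, on $\cP$, the product of a function of $p|_I$ and a function of $p|_O$.

\begin{lm}\label{extend}
Suppose that the two sides of \eqref{fact} have the same absolute value for all $p,q$ in the set $\cP_0=\{\nabla f(\cdot,y(\cdot)):\ y\text{ a step function}\}$. Then $\Delta$ factorises.
\end{lm}

\begin{proof}
Call the two sides $\Psi_1(p,q)$ and $\Psi_2(p,q)$, and let $\Psi=\Psi_1^2-\Psi_2^2$. We enlarge in three stages the set on which $\Psi$ is known to vanish, using Lemma \ref{cont} each time. Let $(y^i)$ be a dense sequence in $\R^N$ and put $b_i=\nabla f(\cdot,y^i)-p_*$. The matrices $b_i(t)$ span $\cN_t$ for every $t$.

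First, let $\lambda_1,\dots,\lambda_k$ be non-negative step functions with sum at most $1$. Then $p_*+\sum\lambda_ib_i$ is a weak$^*$ limit of elements of $\cP_0$: let $y$ alternate rapidly between $y^1,\dots,y^k$ and $0$, in the proportions $\lambda_1,\dots,\lambda_k$ and $1-\sum\lambda_i$. So $\Psi$ vanishes on pairs of such functions.

Second, on a fixed partition $\Psi$ is an entire function of the values of the $\lambda_i$. Hence the restrictions on these values can be dropped. By bounded approximation, the $\lambda_i$ may then be any bounded measurable functions.

Third, let $p\in\cP$. Let $S_k$ be the set of $t$ at which $p(t)-p_*(t)$ is a combination of $b_1(t),\dots,b_k(t)$ with a coefficient vector of norm at most $k$. The coefficient vector of least norm is measurable in $t$, and $S_k$ increases to a set of full measure. So $p_*+\one_{S_k}(p-p_*)$ has the form just treated, and it converges boundedly to $p$. Thus $\Psi=0$ on $\cP\times\cP$.

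Finally, take $p_0\in\cP$ with $\Delta(p_0)\ne0$. On any line through $(p_0,p_0)$, the function $\Psi_1+\Psi_2$ is non-zero near that point. Hence the entire function $\Psi_1-\Psi_2$ vanishes on the whole line.
\end{proof}

The rest of this section does not involve $f$. It uses only three facts: $\cP$ has the form \eqref{P} with $p_*$ continuous; $\cN_t$ is spanned by the values at $t$ of a family of continuous functions; and $\Delta\not\equiv0$ on $\cP$.

Fix $p\in\cP$ with $\Delta(p)\ne0$. Put $\Phi=\Phi_p$ and $M=\int dF\,\Phi$, and let $\iota$ be the $N\times d$ matrix that includes $\R^d$ as the first block of $\R^N$. The Green function of the linearised problem is
\[
g(t,s)=\Phi(t)\Big[\one_{\{s<t\}}\Id-M^{-1}\int_{]s,1]}dF\,\Phi\Big]\Phi(s)^{-1}\iota .
\]
Variation of constants gives
\begin{equation}\label{green}
jh(t)=\Phi(t)M^{-1}\Lambda h+\int_0^1g(t,s)\,L_ph(s)\,ds
\end{equation}
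whenever $D^{n-1}h$ is absolutely continuous. The function $g(\cdot,s)$ solves the homogeneous system on each side of $s$, jumps by $\iota$ at $s$, and satisfies $\int dF\,g(\cdot,s)=0$. Moreover $g$ is bounded, and if $t\ne s$ then $g(t',s')\to g(t,s)$ as $t'\to t$ and $s'\downarrow s$.

Call a tuple $(s_1,\dots,s_k)$ of distinct points of $]0,1[\,\setminus\Sigma$ \emph{mixed} if it meets both $I$ and $O$. When $d=1$, write $s\to t$ if $s\neq t$ and $\cN_t\,g(t,s)\ne\{0\}$. This means that a force applied at time $s$ is felt by the nonlinearity at time $t$. A \emph{loop} is a tuple of distinct points with $s_1\to s_2\to\dots\to s_k\to s_1$.

\begin{pr}\label{loops}
The determinant $\Delta$ factorises if and only if, for every mixed tuple $(s_1,\dots,s_k)$ and all $B_i\in\cN_{s_i}$,
\begin{equation}\label{cyc}
\sum_\tau\tr\big[B_1\,g(s_1,s_{\tau(2)})\,B_{\tau(2)}\,g(s_{\tau(2)},s_{\tau(3)})\cdots B_{\tau(k)}\,g(s_{\tau(k)},s_1)\big]=0,
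\end{equation}
where $\tau$ runs over the permutations of $\{2,\dots,k\}$. When $d=1$, this holds if and only if there is no mixed loop.
\end{pr}

The last assertion is a continuous analogue of a classical fact: the polynomial $\det(A+\operatorname{diag}(x))$ splits according to the irreducible blocks of $A$ (see \cite{sch}).

\begin{proof}
We first show that, for $\alpha$ small in $L^\infty$,
\begin{equation}\label{series}
l(\alpha):=\log\frac{\Delta(p+\alpha)}{\Delta(p)}
=\sum_{k\ge1}\frac{(-1)^{k-1}}k\int_{[0,1]^k}\tr\big[\alpha(s_1)g(s_1,s_2)\cdots\alpha(s_k)g(s_k,s_1)\big]\,ds .
\end{equation}
The derivative of $\Phi_{p+\theta\alpha}(t)$ at $\theta=0$ is $-\int_0^t\Phi(t)\Phi(s)^{-1}\iota\,\alpha(s)\Phi(s)\,ds$. Integrating against $M^{-1}dF$ and taking the trace, we find that the derivative of $l(\theta\alpha)$ at $0$ is $\int\tr[\alpha(s)g(s,s)]\,ds$. In the same way, its derivative at $\theta\in[0,1]$ is $\int\tr[\alpha(s)g_\theta(s,s)]\,ds$, where $g_\theta$ is the Green function of $p+\theta\alpha$. The difference $g_\theta(\cdot,s)-g(\cdot,s)$ has no jump, so \eqref{green} applies to its columns. It gives, for all $t$,
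\[
g_\theta(t,s)=g(t,s)-\theta\int_0^1g(t,u)\,\alpha(u)\,g_\theta(u,s)\,du .
\]
Iterating this identity and integrating in $\theta$ yields \eqref{series}.

By analyticity along lines, $\Delta$ factorises if and only if
\[
l(\alpha)=l(\alpha\one_I)+l(\alpha\one_O)\qquad\text{for all small }\alpha\in\cP-p .
\]
The difference of the two sides is the series \eqref{series} with the integrals restricted to mixed tuples. After symmetrisation, each integrand is a multiple of the sum in \eqref{cyc}. So \eqref{cyc} is sufficient.

Conversely, take a mixed tuple and matrices $B_i\in\cN_{s_i}$. Choose continuous functions $\beta_i$ with $\beta_i(t)\in\cN_t$ and $\beta_i(s_i)=B_i$. For small $\eps$ put $\alpha=\sum_i\theta_i\one_{[s_i,s_i+\eps]}\beta_i$. If $\Delta$ factorises, the coefficient of $\theta_1\cdots\theta_k$ in $l(\alpha)$ is zero. Up to sign, this coefficient is the integral over $\prod_i[s_i,s_i+\eps]$ of the sum in \eqref{cyc}, formed with the $\beta_i$. Dividing by $\eps^k$ and letting $\eps\downarrow0$ gives \eqref{cyc}.

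Now let $d=1$. Each term of \eqref{cyc} is a product of scalars $B_i\,g(s_i,s_l)$ along a cycle. If there is no mixed loop, all terms vanish. Otherwise take a shortest mixed loop, labelled so that $s_k$ and $s_1$ lie on different sides of the cut. Suppose that $s_i\to s_l$ is an arrow that does not belong to this loop. Together with the arc of the loop from $s_l$ to $s_i$, it forms a shorter loop, which cannot be mixed. That arc therefore avoids the step $s_k\to s_1$, so $l<i$. Hence the only arrows that raise the index are the arrows $s_i\to s_{i+1}$. It follows that our loop is the only cycle through all $k$ points. Choosing the $B_i$ so that its term is non-zero, we contradict \eqref{cyc}.
\end{proof}

The criterion becomes very simple when the nonlinearity depends on the whole state, in one of the following senses.
\begin{description}\itemsep0pt
\item[(N1)] $d=1$, and on every non-degenerate interval the only solution of $L_{p_*}h=0$ with $\cN_t\,jh(t)=\{0\}$ for all $t$ is $h=0$.
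\item[(N2)] $n=1$, and every $\cN_t$ contains the symmetric matrices.
\end{description}
For example, (N1) holds if $f(t,y)=p_0(t)y+\varphi(t,y_n)$ and $\varphi(t,\cdot)$ is non-affine for a dense set of $t$. Condition (N1) does not change if $p_*$ is replaced by $p$, because $p(t)-p_*(t)\in\cN_t$.

\begin{pr}\label{three}
Assume {\rm(N1)} or {\rm(N2)}. Then $\Delta$ factorises if and only if $\supp\Lambda\subset J_k$ for some $k$.
\end{pr}

\begin{proof}
Suppose that $\supp\Lambda\subset J_k$. For $q\in\cP$,
\[
\Delta(q)=\det\Phi_q(t_k)\cdot\det\int dF(t)\,\Phi_q(t)\Phi_q(t_k)^{-1}.
\]
The second factor depends only on $q|_{J_k}$, and the first equals $\exp(-\int_0^{t_k}\tr A_q)$. So $\Delta$ factorises.

Conversely, suppose that $\Delta$ factorises. Let $K_0,\dots,K_w$ be the interiors of the non-degenerate intervals $J_k$, from left to right. If $s\in K_i$ and $l\ne i$, then $g(\cdot,s)$ is either identically zero or nowhere zero on $K_l$. Say that $K_i$ \emph{acts on} $K_l$ if the second alternative holds for some $s\in K_i$.

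We claim that two neighbours $K,K'$ cannot act on each other. Suppose that $g(\cdot,s)\ne0$ on $K'$ and $g(\cdot,t)\ne0$ on $K$, where $s\in K$ and $t\in K'$. Under (N2), choose vectors $u,v$ such that
\[
\tr\big[uu^{\mathsf T}g(s,t)\,vv^{\mathsf T}g(t,s)\big]=\big(u^{\mathsf T}g(s,t)v\big)\big(v^{\mathsf T}g(t,s)u\big)\ne0 .
\]
This contradicts \eqref{cyc}. Under (N1), right continuity gives $g(\cdot,t')\ne0$ on $K$ for all $t'$ slightly to the right of $t$. By (N1), one such $t'$ satisfies $s\to t'$. By right continuity again, $s'\to t'$ for all $s'$ slightly to the right of $s$. By (N1), one such $s'$ satisfies $t'\to s'$. This is a mixed loop, and the claim follows.

An interval with two neighbours acts on at least one of them, because $g(\cdot,s)$ jumps at $s$. Let $l$ be the first index such that $K_l$ acts on $K_{l+1}$, and let $l=w$ if there is none. For $i<l$, $K_i$ does not act on $K_{i+1}$. For $i>l$, induction and the claim show that $K_i$ does not act on $K_{i-1}$, and hence acts on $K_{i+1}$ if the latter exists. So no $K_i$ with $i\ne l$ acts on its neighbour on the side of $K_l$. By uniqueness for the homogeneous system,
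\[
g(t,s)=0\qquad\text{for }t\in K_l,\ s\in K_i,\ i\ne l .
\]
If $h$ is smooth and vanishes on $K_l$, then \eqref{green} at a point $t\in K_l$ gives $\Lambda h=0$. Hence $\supp\Lambda\subset\overline{K_l}$.
\end{proof}

For autonomous systems with two-point conditions, the criterion is algebraic. Suppose that $p_*$ and $\cN_t=\cN$ are constant, and that $\Lambda x=F_0\,jx(0)+F_1\,jx(1)$. Put $A=A_{p_*}$. Let $G$ be the closed subgroup of $GL_N(\R)$ generated by the matrices $\exp(e^{sA}\iota Be^{-sA})$, with $s\in\R$ and $B\in\cN$. Define $\delta(\gamma)=\det(F_0+F_1e^{-A}\gamma)$.

\begin{pr}\label{char}
In this situation, suppose that at least two of the $J_k$ are non-degenerate. Then $\Delta$ factorises if and only if
\begin{equation}\label{character}
\delta(\gamma'\gamma)\,\delta(\Id)=\delta(\gamma')\,\delta(\gamma)\qquad\text{for all }\gamma,\gamma'\in G .
\end{equation}
\end{pr}

\begin{proof}
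We have $\Delta(p_*+\alpha)=\delta(\gamma_\alpha)$, where $\gamma_\alpha$ is the value at time $1$ of the solution of
\[
\dot\gamma=-e^{tA}\iota\,\alpha(t)\,e^{-tA}\gamma,\qquad\gamma(0)=\Id .
\]
The matrix $\gamma_\alpha$ is a limit of products of generators, so it lies in $G$. It is also the ordered product of the matrices $\gamma_{\alpha\one_{J_k}}$. If \eqref{character} holds, then $\delta(\Id)\ne0$, since otherwise $\Delta\equiv0$ on $\cP$. So $\delta/\delta(\Id)$ is multiplicative, and $\Delta$ factorises.

Conversely, let $K,K'$ be neighbouring non-degenerate intervals of the cut, with $K$ on the left. By \eqref{fact}, the identity \eqref{character} holds for $\gamma=\gamma_\alpha$ and $\gamma'=\gamma_{\alpha'}$ whenever $\alpha$ is supported in $K$ and $\alpha'$ in $K'$. Take $\alpha=-\eps^{-1}\sum_i\one_{[s_i,s_i+\eps]}B_i$, with $s_1<\dots<s_k$ interior to $K$, and choose $\alpha'$ similarly. Letting $\eps\downarrow0$, we obtain \eqref{character} for time-ordered products of generators. Both sides are analytic in the times $s_i$, $s_i'$, so the restrictions on these times can be removed. The resulting products are dense in $G$.
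\end{proof}

\section{Markovian properties of functional boundary value problems}

Put $\cF_I=\sigma\{Y(t),\,t\in I\}$ and $\cF_O=\sigma\{Y(t),\,t\in O\}$. A $\sigma$-field \emph{splits} if $\cF_I$ and $\cF_O$ are conditionally independent given it. We say that $Y$ is \emph{Markovian at the cut} if $\sigma\{Y(t),\,t\in\Sigma\}$ splits. For $r=2$ this is \eqref{ci}.

We need a way to count the conditions that link $I$ with $O$ which does not depend on how they are written. For a relatively open set $S\subset[0,1]$, let
\[
E(S)=\{\Lambda h:\ h\in\cX,\ jh=0\text{ outside }S\}\subset\R^N .
\]
The annihilator of $E(S)$ is $\{\ell:\ \supp\ell\Lambda\cap S=\emptyset\}$. We get the same annihilator, and so the same space, if we use only smooth $h$ with compact support in $S$.

\begin{de}
Put $\kappa=\dim\big(E(I^\circ)\cap E(O^\circ)\big)$. We say that $\Lambda$ \emph{preserves} the cut if $\kappa=0$.
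\end{de}

By duality, $N-\kappa$ is the dimension of the span of those $\ell\Lambda$ that are supported in $I$ or in $O$. So $\kappa$ is the least possible number of conditions supported neither in $I$ nor in $O$, over all equivalent ways of writing $\Lambda X=c$. In the setting of \cite{af}, with $a,b\notin\supp\Lambda$, the definition agrees with the one given there. When $a$ or $b$ lies in the support, it matters that $I$ and $O$ are closed: the solution of $\dot X=\dot W$, $X(a)=0$ is a Markov process.

We come to the main result.

\begin{thm}\label{main}
Assume {\rm(H1)} and {\rm(H2)}, and let $\cG=\sigma\{Y(t),\,t\in\Sigma;\ \Lambda_IX\}$.
\begin{enumerate}\itemsep0pt
\item[(i)] Every splitting $\sigma$-field contains $\cG$. The $\sigma$-field $\cG$ is generated by $Y|_\Sigma$ and $\kappa$ linear functionals of $\Lambda_IX$, whose conditional law given $Y|_\Sigma$ has a density on $\R^\kappa$.
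\item[(ii)] $\cG$ splits if and only if $\Delta$ factorises.
\item[(iii)] $Y$ is Markovian at the cut if and only if $\Lambda$ preserves the cut and $\Delta$ factorises.
\end{enumerate}
\end{thm}

\begin{proof}
Let $Z=\pi_I(X|_I)=\hat c+\pi_O(X|_O)$, so that $\cG=\sigma(Z)$. The proof has three steps, and only the last one uses (H2).

\medskip\noindent
{\bf Step 1.} \emph{Assertion {\rm(i)} holds. In particular, $\cG=\sigma(Y|_\Sigma)$ if and only if $\kappa=0$.}

Suppose that $\cS$ splits, and let $B\in\cF_I\cap\cF_O$. Then $P(B\,|\,\cS)=P(B\,|\,\cS)^2$, which forces $B\in\cS$. The two expressions for $Z$ show that $\cG\subset\cF_I\cap\cF_O$. Hence $\cG\subset\cS$.

By Proposition \ref{law}, $Z$ has a density on $\cZ$. The fibres of the projection $\cZ\to\R^{rN}$, which sends $Z$ to $Y|_\Sigma$, are parallel to the space of vectors $(0,v)\in R_I\cap R_O$. An element of $\cX_I$ or $\cX_O$ whose jet vanishes on $\Sigma$ extends by zero to an element of $\cX$. So this space is $\{0\}\times(E(I^\circ)\cap E(O^\circ))$, of dimension $\kappa$. Taking linear coordinates on these fibres proves (i).

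\medskip\noindent
{\bf Step 2.} \emph{If on every fibre $\cX^z$ the function $|\Delta(p_x)|$ is the product of a function of $x|_I$ and a function of $x|_O$, then $\cG$ splits. Conversely, if $\cG$ splits, there is $z\in\cZ$ such that}
\begin{equation}\label{swap}
\big|\Delta([p_x,p_{\tilde x}])\,\Delta([p_{\tilde x},p_x])\big|=\big|\Delta(p_x)\,\Delta(p_{\tilde x})\big|
\qquad\text{\emph{for all }}x,\tilde x\in\cX^z .
\end{equation}

By Proposition \ref{law}, the conditional law of $X$ given $Z=z$ is proportional to
\[
|\Delta(p_x)|\ (m_I^z\otimes m_O^{z-\hat c})(dx).
\]
The $\sigma$-field $\cG$ splits if and only if this law is a product measure for almost every value of $Z$. This proves the first assertion.

If the law is a product for some $z$, then its density is almost everywhere the product of the two marginal densities. The path equal to $x$ on $I$ and to $\tilde x$ on $O$ belongs to $\cX^z$ and has linearisation $[p_x,p_{\tilde x}]$. So \eqref{swap} holds for almost all pairs $(x,\tilde x)$. Both sides are continuous, and the measures have full support by Lemma \ref{dis}. Hence \eqref{swap} holds for all pairs.

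\medskip\noindent
{\bf Step 3.} \emph{Assertions {\rm(ii)} and {\rm(iii)} hold.}

If $\Delta$ factorises, then $\cG$ splits by Step 2, because $p_x\in\cP$. Suppose that $\cG$ splits, and take $z$ as in \eqref{swap}. By Lemmas \ref{approx} and \ref{cont}, the identity \eqref{swap} extends from the pairs $(p_x,p_{\tilde x})$ to all pairs in $\cP_0$. By Lemma \ref{extend}, $\Delta$ factorises. This proves (ii).

Finally, Step 1 shows that $\sigma(Y|_\Sigma)$ splits if and only if it equals $\cG$ and $\cG$ splits. This proves (iii).
\end{proof}

We turn to linear equations and to the conjecture of \cite{af}.

\begin{thm}\label{linear}
Let $f$ be affine in $y$, with continuous coefficients, and let $\Lambda$ be arbitrary with $\Delta(p_*)\ne0$.
\begin{enumerate}\itemsep0pt
\item[(i)] $\cG=\cF_I\cap\cF_O$, and this is the smallest splitting $\sigma$-field. The process $Y$ is Markovian at the cut if and only if $\Lambda$ preserves it.
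\item[(ii)] Let $C$ be a closed set with $\Sigma\subset C\subset I$. Then $\sigma\{Y(t),\,t\in C\}$ splits if and only if
\[
E(I\setminus C)\cap E(O^\circ)=\{0\}.
\]
\item[(iii)] The $\sigma$-field $\cH=\sigma\{Y(t),\,t\in\Sigma\cup(\supp\Lambda\cap I)\}$ always splits. If $E(O^\circ)=\R^N$, the set $\Sigma\cup(\supp\Lambda\cap I)$ is the smallest $C$ with the property in {\rm(ii)}.
\end{enumerate}
\end{thm}

\begin{proof}
Here $\cP$ is a single point, so $\Delta$ factorises. Assertion (i) follows from Theorem \ref{main} and Step 1 of its proof.

Since $\cG$ splits, so does every $\sigma$-field between $\cG$ and $\cF_I$. Thus $\sigma\{Y(t),\,t\in C\}$ splits if and only if $\Lambda_IX$ is measurable with respect to it.

Suppose that the intersection in (ii) is $\{0\}$. Let $h$ be the difference of two paths that satisfy $\Lambda x=c$ and have the same jet on $C$. Then $h\one_I$ and $h\one_O$ belong to $\cX$, and
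\[
\Lambda_Ih=\Lambda(h\one_I)=-\Lambda(h\one_O)\in E(I\setminus C)\cap E(O^\circ)=\{0\}.
\]
So, on $\{\Lambda x=c\}$, the continuous function $\Lambda_I$ is constant on the atoms of the countably generated $\sigma$-field $\sigma\{jx(t),\,t\in C\}$. By Blackwell's theorem it is measurable with respect to that $\sigma$-field.

Conversely, let $v\ne0$ lie in the intersection. Write $v=\Lambda h_1=-\Lambda h_2$, with $h_1,h_2$ smooth and compactly supported in $I\setminus C$ and $O^\circ$ respectively. Put $h=h_1+h_2$. The path $X+h$ solves \eqref{prob} with noise $W+\int_0^\cdot L_{p_*}h$. By the Cameron--Martin theorem, its law is equivalent to that of $X$. It has the same jet as $X$ on $C$, while $\Lambda_I(X+h)=\Lambda_IX+v$. So an almost sure identity $\Lambda_IX=\psi(Y|_C)$ is impossible. This proves (ii).

Assertion (iii) follows, because $E(I\setminus C)=\{0\}$ exactly when $\supp\Lambda\cap I\subset C$.
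\end{proof}

\begin{re}
Part (iii) proves the conditional independence given \eqref{conj} conjectured in \cite{af}. The minimality of $\cH$ can be read in two ways.

If it refers to removing observation times, as in the example given in \cite{af}, it is true. For instance, take $D^nX=\dot W$ with the conditions $\int_0^1t^iX(t)\,dt=0$, $0\le i<n$. Then $E(O^\circ)=\R^n$ whenever $[a,b]\ne[0,1]$, so no proper closed subset of $[a,b]$ containing $a$ and $b$ will do.

Among all $\sigma$-fields, however, $\cH$ is usually far from minimal. In the same example, the smallest splitting $\sigma$-field is generated by $Y(a)$, $Y(b)$ and the $n$ integrals $\int_a^bt^iX(t)\,dt$.
\end{re}

We now make Theorem \ref{main} explicit for nonlinear equations. In the scalar autonomous case, one more notion is needed. Let $d=1$ and $f=f(y)$. Let $Q$ be the monic greatest common divisor of the characteristic polynomials
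\[
\chi_y(\xi)=\xi^n+\sum_{i=1}^n\partial_if(y)\,\xi^{n-i},\qquad y\in\R^n,
\]
and put $\tilde n=n-\deg Q$. Then $\tilde n=0$ if and only if $f$ is affine. Suppose that $\tilde n\ge1$.

For every $p\in\cP$ we have $L_p=\tilde L_{\tilde p}\,Q(D)$, where $\tilde L_{\tilde p}$ has order $\tilde n$. Since $\Delta(p)\neq0$ for some $p\in\cP$, the operator $\Lambda$ is injective on $\ker Q(D)$. So the combinations $\ell\Lambda$ that vanish on $\ker Q(D)$ form a space of dimension $\tilde n$. As $Q(D)$ maps $\cX$ onto $C^{\tilde n-1}[0,1]$, a basis of this space can be written as $\tilde\Lambda\circ Q(D)$, where $\tilde\Lambda:C^{\tilde n-1}[0,1]\to\R^{\tilde n}$ is continuous and onto. Thus $\tilde\Lambda$ collects the conditions that $\Lambda$ imposes on $Q(D)X$. If $Q=1$, we can take $\tilde\Lambda=\Lambda$.

\begin{thm}\label{explicit}
Assume {\rm(H1)} and {\rm(H2)}.
\begin{enumerate}\itemsep0pt
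\item[(i)] If $d=1$, then $Y$ is Markovian at the cut if and only if $\Lambda$ preserves it and there is no mixed loop.
\item[(ii)] Under {\rm(N1)} or {\rm(N2)}, $Y$ is Markovian at the cut if and only if $\supp\Lambda\subset J_k$ for some $k$.
\item[(iii)] If $d=1$ and $f=f(y)$ is not affine, then $Y$ is Markovian at the cut if and only if $\Lambda$ preserves it and $\supp\tilde\Lambda\subset J_k$ for some $k$.
\end{enumerate}
\end{thm}

\begin{proof}
Assertions (i) and (ii) follow from Theorem \ref{main} and Propositions \ref{loops} and \ref{three}. For (ii), note that $\supp\Lambda\subset J_k$ implies $\kappa=0$.

For (iii), identify a row vector $\nu$ with the polynomial $\sum_i\nu_i\xi^{n-i}$. The map $p\mapsto\tilde p$ acts pointwise in $t$. It sends $\cP$ bijectively onto a space $\tilde\cP$ of the form \eqref{P}, of order $\tilde n$, with $\tilde\cN=\{\nu/Q:\nu\in\cN\}$. The polynomial $\chi_0/Q$ and the elements of $\tilde\cN$ have no common factor. By B\'ezout's identity, $\tilde\cP$ satisfies (N1).

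Let $\tilde\Delta$ be the characteristic determinant of $\tilde\Lambda$. After an invertible change of rows, $\Lambda=(\Lambda',\tilde\Lambda Q(D))$. The jet of $Q(D)h$ at $0$, of length $\tilde n$, is a fixed surjective linear function of $jh(0)$. Its kernel consists of the initial jets of the elements of $\ker Q(D)$. Choose a basis of $\R^n$ that starts with a basis of this kernel and whose remaining vectors are mapped to the standard basis of $\R^{\tilde n}$. In this basis the matrix $\int dF\,\Phi_p$ is block triangular. Its first diagonal block is the restriction of $\Lambda'$ to $\ker Q(D)$, which is invertible and does not depend on $p$. Its second diagonal block has determinant $\tilde\Delta(\tilde p)$.

Hence $\Delta(p)$ is a non-zero constant times $\tilde\Delta(\tilde p)$. So $\Delta$ factorises if and only if $\tilde\Delta$ does, and Proposition \ref{three} applies to $\tilde\Delta$.
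\end{proof}

Finally we let the pair $(a,b)$ vary. Call $\Lambda$ \emph{local} if the conditions can be rewritten so that each one is supported either by a single point or by $\{0,1\}$.

\begin{co}\label{fields}
Assume {\rm(H1)}, and that $\nabla f$ is bounded on $[0,1]\times\{|y_n|\le R\}$ for every $R$. Then $Y$ is a Markov field if and only if $\Lambda$ is local and $\Delta$ factorises for every pair $(a,b)$. In particular:
\begin{enumerate}\itemsep0pt
\item[(i)] If $f$ is affine in $y$, then $Y$ is a Markov field if and only if $\Lambda$ is local.
\item[(ii)] If $d=1$ and $f=f(y)$ is not affine, then $Y$ is a Markov field if and only if $\Lambda$ is local and $\supp\tilde\Lambda$ is a single point. The last condition means that the Cauchy data of $Q(D)X$ are prescribed at one instant.
\item[(iii)] If $f=f(y)$ and $\Lambda X=F_0Y(0)+F_1Y(1)$, with $d$ arbitrary, then $Y$ is a Markov field if and only if \eqref{character} holds. This is already the case if \eqref{ci} holds for one pair $(a,b)\ne(0,1)$.
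\end{enumerate}
\end{co}

\begin{proof}
A local operator preserves every pair and has finite support. So (H2)(b) holds and Theorem \ref{main} applies. It remains to show that $\Lambda$ is local when $Y$ is a Markov field.

By Step 1, which does not use (H2), $\Lambda$ preserves every pair. So for every $(a,b)$, each element $v$ of the $N$-dimensional space $V=\{\ell\Lambda\}$ can be written as $v_1+v_2$, with $v_1,v_2\in V$, $\supp v_1\subset[a,b]$ and $\supp v_2\cap\,]a,b[\,=\emptyset$. In particular, if $]a,b[$ meets $\supp\Lambda$, then some non-zero element of $V$ is supported in $[a,b]$. Elements with disjoint supports are linearly independent, so $\supp\Lambda$ has at most $N$ points in $]0,1[$. If $t$ is one of them and $[a,b]$ is a small interval around it, then $v_1$ is the part of $v$ supported at $t$. Subtracting these parts leaves an element of $V$ supported in $\{0,1\}$. Hence $\Lambda$ is local.

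Assertion (i) is now clear. Assertion (ii) follows from Theorem \ref{explicit}(iii): two distinct points of $\supp\tilde\Lambda$ would be separated by a pair $(0,b)$. Assertion (iii) follows from Theorem \ref{main} and Proposition \ref{char}.
\end{proof}

For example, with $n=2$ and Dirichlet conditions, $\supp\tilde\Lambda$ is never a single point. We recover the dichotomy of \cite{np2} for the drifts considered here. On the other hand, the equation $\ddot X+\varphi(\dot X)=\dot W$, with $\dot X(0)=X(1)=0$, gives a Markov field for every non-affine Lipschitz $C^1$ function $\varphi$. Here $Q(\xi)=\xi$ and $\tilde\Lambda$ is evaluation at $0$.

\begin{re}
Neither requirement in (H2)(b) can be omitted. Fix $0<a<b<1$.

First, consider
\[
\ddot X+\sin X+t\dot X\cos X=\dot W,\qquad\dot X(0)=0,\quad X(1)=0 .
\]
The support of $\Lambda$ is finite and the drift has linear growth, but $\nabla f$ is unbounded in $\dot X$. The problem is equivalent to $\dot X+t\sin X=W$, $X(1)=0$, so (H1) holds. We have $\cN_t=\R^2$ for $t>0$, so $\Delta$ does not factorise, by Proposition \ref{three}.

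Nevertheless, $Y$ is a Markov process, and hence a Markov field. Indeed, $\sigma(Y(t))=\sigma(W(t),X(t))$. The future of $Y$, including $X(t)$, is a function of $W|_{[t,1]}$. Its past is a function of $W|_{[0,t]}$ and $X(t)$. The two pieces of $W$ are independent given $W(t)$, and so also given $(W(t),X(t))$.

Second, take $n=1$, $d=2$ and
\[
\dot X^1=\dot W^1,\qquad\dot X^2+X^1X^2=\dot W^2,\qquad\int_a^bX^1(t)\,dt=0,\qquad X^2(0)=X^2(1).
\]
Now $\nabla f$ is locally bounded, but $\supp\Lambda$ has positive measure. Hypothesis (H1) holds because $\int_0^1X^1\ne0$ almost surely, and $\kappa=0$. On $\cP$ we have
\[
\Delta(p)=(b-a)\Big(1-\exp\Big(-\int_0^1p_{22}\Big)\Big),
\]
with $p_{22}$ arbitrary, so $\Delta$ does not factorise. However, along any path that satisfies the boundary conditions, $\int_0^1(p_x)_{22}=\int_Ox^1$. By Steps 1 and 2 of the proof of Theorem \ref{main}, relation \eqref{ci} holds.
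\end{re}

\end{document}
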